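\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\def\ii{\mathrm{i}}
\def\I{\mathcal{I}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\title{Invariants of Random Petal Knots and Links: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Even-Zohar, Hass, Linial and Nowik showed that in the Petaluma model the moments of the linking number, the Casson invariant and the order-3 invariant $v_3$ are polynomials in the number of petals, of unexpectedly low degree. They also found the limit law of the linking number. We give short proofs of these results. A single finite difference argument bounds the degree for every finite type invariant, and needs no formula for the invariant. The limit law follows from one Fourier series and the central limit theorem. The method also proves their conjecture that every finite type knot invariant has a limit distribution.
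\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In this paper we revisit the theorems of Even-Zohar, Hass, Linial and Nowik~\cite{EHLN} on random knots and links. A knot with $2n+1$ petals has a diagram with about $2n^2$ crossings, so an invariant of order $m$ might be as large as $n^{2m}$. They discovered that for three basic invariants the typical size is only $n^m$, by analyzing the cancellations in an explicit formula for each one. We show that all these cancellations have one geometric source: two consecutive strands of the same height can be pulled out of the knot.

\subsection*{Petal Diagrams}

In a \emph{petal diagram}~\cite{Adams}, $2n+1$ straight \emph{strands} pass through one point of the plane. Small disjoint loops join neighboring tips, so as to form one closed curve. We number the strands in the order of travel. The knot is determined by the relative heights of the strands above the center, and a uniformly random ordering gives the random knot $K_{2n+1}$ of the \emph{Petaluma model}.

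In a two-component petal diagram, one component has $2p$ strands in the first and third quadrants, and the other has $2q$ strands in the second and fourth. Each component runs back and forth along its strands in angular order, turning by small loops, and is closed by one large outer loop. We number the strands of the first component and then those of the second, each time starting from the large loop. Taking $p=q=n$ and a uniformly random ordering of the heights gives the random link $L_{4n}$.

\subsection*{Results}

All knots and links are oriented, and all invariants are real valued. The linking number $lk$, the Casson invariant $c_2$ and the invariant $v_3$ have orders $1$, $2$ and $3$.

\begin{thm}\label{moments}
Let $v$ be an invariant of order at most $m$ of knots, or of two-component links, and let $k\ge1$. Then $E[v(K_{2n+1})^k]$, respectively $E[v(L_{4n})^k]$, is a polynomial in $n\geq1$ of degree at most $mk$.
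\end{thm}

\begin{thm}\label{linking}
For all $\alpha<\beta$,
$$ \lim_{n\to\infty} P\left[\alpha<\frac{lk(L_{4n})}{4n}<\beta\right] \;=\; \frac{\tanh(2\pi\beta)-\tanh(2\pi\alpha)}{2}\;. $$
\end{thm}

\begin{thm}\label{sharp}
If $v$ has order exactly $m\ge1$ and $k$ is even, then the degree in Theorem~\ref{moments} equals $mk$. The odd moments of $lk$ and $v_3$ vanish. For $c_2$ the degree equals $2k$ for every $k$.
\end{thm}

Together these contain Theorems 1--4 of~\cite{EHLN} and the remark there on exact degrees. No result of that paper is used in the proofs. With a little more work we obtain its Conjecture 5, which is still recorded as a conjecture in~\cite{BK}.

\begin{thm}\label{limit}
If $v$ is a knot invariant of order at most $m$, then $v(K_{2n+1})/n^m$ converges in distribution as $n\to\infty$.
\end{thm}

\subsection*{Earlier Methods}

The three invariants are treated separately in~\cite{EHLN}. For the linking number, the authors adapt the moment computation of Mingo and Nica~\cite{MN}. For $c_2$ they expand powers of a Gauss diagram formula, sort the terms by patterns and parities, and move weight between patterns. For $v_3$ the argument works with only one of the four formulas they list, and its key lemma is checked by computer. We know of no other proof for $c_2$ or $v_3$. The proof of Theorem~\ref{moments} below dispenses with all of these steps.

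Its two ingredients are well known. One is the analogy between finite type invariants and polynomials~\cite{BN}. In particular, Dean~\cite{Dean} and Trapp~\cite{Trapp} showed that these invariants are polynomial along twist sequences. The other is the removal of two consecutive strands with adjacent heights, a standard move on petal diagrams~\cite{writhe,CGHS}. Grouping the strands into consecutive pairs also appears in~\cite{EHLN2}, where the heights within pairs are swapped to prove anti-concentration. Our contribution is to use the move to realize several values of $n$ on a single diagram.

For Theorem~\ref{linking} we claim no new technique. Fourier expansion of a random area goes back to L\'evy~\cite{Levy}, and expanding the kernel is the usual treatment of degenerate $U$-statistics~\cite[Section 5.5]{Serfling}. Even-Zohar~\cite[Section 5.4]{writhe} noted its relevance to the writhe of petal diagrams, and Janson~\cite{Janson} rederived the limit law of the writhe through $U$-statistics. For the linking number the argument is short enough to give in full. The last part of the proof of Theorem~\ref{limit} is also standard in that theory~\cite{Hoeffding,RV}.

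\subsection*{Plan}

Sections~\ref{momentsect} and~\ref{linksect} prove the two main results, Theorems~\ref{moments} and~\ref{linking}. Section~\ref{sharpsect} determines the exact degrees. Section~\ref{limitsect} proves the conjecture, and is not needed elsewhere.

\section{The Moments of a Finite Type Invariant}\label{momentsect}

It is convenient to use real heights. For $h=(h_1,h_2,\dots)$ with entries in $[0,1]$, let $K(h)$ be the petal knot or link in which strand $j$ has height $h_j$. In case of a tie, the later strand is placed slightly higher. Thus for $i<j$, strand $i$ is above strand $j$ exactly when the indicator
$$ x_{ij} \;:=\; \I[h_i>h_j] $$
equals $1$. In all expectations the $h_j$ are independent and uniform in $[0,1]$. This gives the Petaluma model.

\subsection*{Finite Type Invariants}

An invariant extends to links with transverse double points by the rule $v(L)=v(L^+)-v(L^-)$, where $L^\pm$ are the positive and negative resolutions of one double point. It has \emph{order at most} $m$ if it vanishes whenever there are more than $m$ double points. See~\cite{CDM} for background.

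\begin{lemma}\label{poly}
Fix a petal diagram. If $v$ has order at most $m$, then $v(K(h))$ is a polynomial of degree at most $m$ in the $x_{ij}$. In particular, each of its monomials involves at most $2m$ heights.
\end{lemma}

\begin{proof}
Shift the strands slightly in the plane, so that every two cross at a separate point. Any assignment of $0$ or $1$ to the variables $x_{ij}$ now specifies an ordinary diagram. The value of $v$ on this diagram, like every function of binary variables, is a multilinear polynomial. The coefficient of a product of $r$ variables is the iterated difference in those variables, with all others set to $0$. Up to sign, this is the value of $v$ with double points at the $r$ corresponding crossings. It vanishes for $r>m$.
\end{proof}

We call strands $2i-1$ and $2i$ the $i$th \emph{pair}. They are joined by a small loop. In a knot the last strand is left unpaired.

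\begin{lemma}\label{cancel}
Suppose that $h_{2i-1}=h_{2i}$, and that the component of this pair has at least one more strand. Then deleting these two entries from $h$ does not change the type of $K(h)$.
\end{lemma}

\begin{proof}
Realize the strands as horizontal diameters of a solid vertical cylinder, with the small loops on its boundary. No strand lies at a height between the two given ones. Hence the arc formed by them and their common loop lies in a horizontal slice of the cylinder, whose interior misses the rest of the curve. This arc has only one crossing, so it can be untwisted and retracted within the slice to the short boundary arc between its ends. The preceding and following loops then merge, leaving the petal diagram on the remaining strands.
\end{proof}

\subsection*{Proof of Theorem~\ref{moments}}

For a set $S$ of pairs, let $h^S$ be obtained from $h$ by replacing $h_{2i}$ with $h_{2i-1}$ for every $i\in S$. For a set $R$ of pairs and a bounded measurable function $g$ of the heights, define
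$$ \Lambda_R(g) \;:=\; \sum_{S\subseteq R}(-1)^{|S|}\,E\left[g(h^S)\right]. $$

\begin{lemma}\label{miss}
$\Lambda_R(g)=0$ unless $g$ depends on all $2|R|$ heights of the pairs in $R$.
\end{lemma}

\begin{proof}
Suppose that $g$ reads at most one height of some pair $i\in R$. That entry of $h^S$ is uniform and independent of all entries outside the pair, whether or not $i\in S$. So the terms of $S$ and $S\cup\{i\}$ cancel, for each $S\subseteq R\setminus\{i\}$.
\end{proof}

Let $e(n)=E[v(K_{2n+1})^k]$ for $n\ge0$, where $K_1$ is the unknot, and write $\Delta e(n)=e(n+1)-e(n)$. Take the diagram with $n+d$ pairs, and let $R$ consist of $d$ of them. By Lemma~\ref{cancel}, $E[v(K(h^S))^k]=e(n+d-|S|)$. Therefore
\begin{equation}\label{diff}
\Delta^d e(n) \;=\; \sum_{s=0}^d(-1)^s\binom ds e(n+d-s) \;=\; \Lambda_R\left(v(K(h))^k\right). \tag{$\star$}
\end{equation}
By Lemma~\ref{poly}, $v(K(h))^k$ is a sum of terms that involve at most $2mk$ heights each. By Lemma~\ref{miss}, $\Delta^de=0$ for $d>mk$. Hence $e$ is a polynomial of degree at most $mk$.

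For links, let $e(p,q)$ be the $k$th moment when the components have $p,q\geq1$ pairs. Take the diagram with $p+a$ and $q+b$ pairs, and let $R$ consist of $a$ pairs of the first component and $b$ of the second. The same argument gives $\Delta_p^a\Delta_q^b\,e=0$ for $a+b>mk$. So $e(p,q)$ is a polynomial of total degree at most $mk$, and we set $p=q=n$. \qed

\begin{example}
The knots $K_1$ and $K_3$ are trivial, and $K_5$ is a trefoil with probability $1/12$ and trivial otherwise~\cite{EHLN2}. Since $c_2$ is $0$ on the unknot and $1$ on the trefoil, quadratic interpolation gives $E[c_2(K_{2n+1})]=n(n-1)/24$.
\end{example}

\section{The Linking Number of a Random Link}\label{linksect}

Let $\psi$ be the \emph{sawtooth} function, which has period $1$ and equals $\frac12-u$ for $0<u<1$. It is odd and has mean zero. For distinct $a,b\in(0,1)$,
\begin{equation}\label{saw}
\I[a>b] \;=\; \tfrac12+a-b+\psi(a-b), \qquad
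\psi(u)\;=\;\sum_{r\geq1}\frac{\sin 2\pi ru}{\pi r}\;=\;\sum_{r\neq0}\frac{e^{2\pi\ii ru}}{2\pi\ii r}\;, \tag{$\star\star$}
\end{equation}
where the series converge in $L^2[0,1]$.

\subsection*{Proof of Theorem~\ref{linking}}

Denote the heights in the two components by $a_1,\dots,a_{2n}$ and $b_1,\dots,b_{2n}$. The linking number is the signed count of crossings where the first component is on top. Since the strands of each component alternate in direction,
$$ \pm\, lk(L_{4n}) \;=\; \sum_{i,j=1}^{2n}(-1)^{i+j}\,\I[a_i>b_j] \;=\; \sum_{i,j=1}^{2n}(-1)^{i+j}\,\psi(a_i-b_j)\;. $$
The other terms of~\eqref{saw} drop out because $\sum_i(-1)^i=0$. The sign on the left depends only on orientation conventions. We may ignore it, as the claimed limit is symmetric.

Let $W_n$ be the last sum divided by $4n$. Let $W_{n,N}$ be the same expression with $\psi$ replaced by $\psi_N$, the sum of the first $N$ terms of its sine series. The function $\psi-\psi_N$ is periodic with mean zero. So the $4n^2$ variables $(\psi-\psi_N)(a_i-b_j)$ are pairwise orthogonal, as one sees by integrating over a height that occurs in only one of the two factors. Hence $\|W_n-W_{n,N}\|_2=\frac12\|\psi-\psi_N\|_2$, and
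$$ \left|E\left[e^{\ii tW_n}\right]-E\left[e^{\ii tW_{n,N}}\right]\right| \;\leq\; \tfrac12|t|\,\|\psi-\psi_N\|_2 \;\xrightarrow{N\to\infty}\;0 \qquad\text{uniformly in } n. $$

By the formula for the sine of a difference,
$$ W_{n,N}\;=\;\sum_{r=1}^N\frac{\xi'_r\eta_r-\xi_r\eta'_r}{4\pi r}\;,\qquad
(\xi_r,\xi'_r)\;:=\;\frac1{\sqrt n}\sum_{i=1}^{2n}(-1)^i\,(\cos2\pi ra_i,\;\sin2\pi ra_i)\;, $$
where $(\eta_r,\eta'_r)$ is defined likewise from the $b_j$. Group the summands by pairs. The vector $(\xi_r,\xi'_r,\eta_r,\eta'_r)_{r\le N}$ is then a normalized sum of $n$ i.i.d.\ vectors with mean zero and identity covariance. By the central limit theorem it tends in distribution to $4N$ independent standard Gaussians. The product of two such Gaussians has characteristic function $(1+t^2)^{-1/2}$. Letting $n\to\infty$ and then $N\to\infty$, Euler's product gives
$$ \lim_{n\to\infty}E\left[e^{\ii tW_n}\right] \;=\; \prod_{r=1}^\infty\left(1+\frac{t^2}{(4\pi r)^2}\right)^{-1} \;=\; \frac{t/4}{\sinh(t/4)}\;. $$
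This is the characteristic function of the law with distribution function $u(x)=(1+\tanh2\pi x)/2$. Indeed, with $\tau=t/4\pi$,
$$ \int e^{\ii tx}\,du(x) \;=\; \int_0^1\left(\frac{u}{1-u}\right)^{\ii\tau}du \;=\; \Gamma(1+\ii\tau)\,\Gamma(1-\ii\tau) \;=\; \frac{\pi\tau}{\sinh\pi\tau}\;. $$
L\'evy's continuity theorem completes the proof. \qed

\section{Exact Degrees and the Casson Invariant}\label{sharpsect}

The \emph{chord diagram} of a singular knot or link records the cyclic order in which its double points are visited, with a chord joining the two visits to each. We use two elementary facts~\cite[Chapter 3]{CDM}. The value of an order-$m$ invariant on a knot or link with $m$ double points depends only on the chord diagram. For $c_2$ this value is $1$ if the two chords cross, and $0$ otherwise.

\subsection*{Proof of Theorem~\ref{sharp}}

Replacing every $h_j$ by $1-h_j$ produces the mirror image, which negates $lk$ and $v_3$. So their odd moments vanish. Two claims remain.

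\begin{enumerate}
\item \textbf{Even Moments}

Since $E[v^k]\ge E[v^2]^{k/2}$ for even $k$, it suffices to show that $E[v^2]=\Omega(n^{2m})$. Pick a diagram with $m$ chords on which $v$ takes a value $w\neq0$. Place its $2m$ endpoints, in order, on any $2m$ distinct strands of the appropriate components. Say that the $r$th chord joins strands $i_r<j_r$, and let
$$ \chi(h)\;=\;\prod_{r=1}^m e^{2\pi\ii r(h_{i_r}-h_{j_r})}\;. $$
Consider a monomial from Lemma~\ref{poly} that is not orthogonal to $\chi$. It must involve all these $2m$ heights, so its variables form a perfect matching on them. By~\eqref{saw}, each strand must be matched to the one of opposite frequency. Thus the monomial is $\prod_rx_{i_rj_r}$, whose coefficient is $\pm w$ by the proof of Lemma~\ref{poly}. It follows that
$$ \left|E\left[v(K(h))\,\overline{\chi(h)}\right]\right| \;=\; \frac{|w|}{(2\pi)^m\,m!}\;. $$
There are $\Omega(n^{2m})$ choices for the set of strands, and they give orthonormal functions $\chi$. The claim follows from Bessel's inequality.

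\item \textbf{All Moments of $c_2$}

Let $\lambda_k$ be the coefficient of $n^{2k}$ in $E[c_2^k]$. By~\eqref{diff}, $(2k)!\,\lambda_k=\Lambda_R(c_2^k)$, where $R$ consists of all $2k$ pairs of the diagram with $4k+1$ strands.

When strand $i$ passes over a later strand $j$, the crossing has sign $(-1)^{i+j}$, up to one global sign. So by the proof of Lemma~\ref{poly}, the only term of $c_2$ that involves four given strands $a<b<c<d$ is $(-1)^{a+b+c+d}x_{ac}x_{bd}$. Expand $c_2^k$. By Lemma~\ref{miss}, a product of $k$ terms contributes only if it comes from a partition $T$ of $\{1,\dots,4k\}$ into quadruples. Each unordered partition occurs $k!$ times, with sign $(-1)^{1+\dots+4k}=1$. Let $M(T)$ consist of the $2k$ chords $ac$ and $bd$ of its quadruples. None of them joins the two strands of a pair.

Substitute~\eqref{saw} into $\prod_{ij\in M(T)}x_{ij}$ and expand. Every term except $\prod\psi(h_i-h_j)$ misses a height, and is killed by $\Lambda_R$. For that product only $S=R$ contributes, since $\psi$ has mean zero. Therefore, with $u_1,\dots,u_{2k}$ independent and uniform,
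$$ \lambda_k\;=\;\frac{k!}{(2k)!}\sum_T\Phi(T)\;,\qquad \Phi(T)\;:=\;E\prod_{ij\in M(T)}\psi\left(u_{\lceil i/2\rceil}-u_{\lceil j/2\rceil}\right). $$
The chords link the $2k$ pairs into cycles of lengths $l\geq2$. By~\eqref{saw}, such a cycle contributes the factor $\pm\sum_{r\ne0}(2\pi\ii r)^{-l}=\pm2^{-l}\gamma_l$, where $\gamma_l=2\zeta(l)/\pi^l$ for even $l$ and $\gamma_l=0$ for odd $l$. This recovers the formula for the leading coefficient in~\cite[Corollary 15]{EHLN}.

It remains to see that $\lambda_k\ne0$, which we do by parity. The series $g(z)=\sum_{l\geq2}\gamma_lz^l=1-z\cot z$ satisfies $zg'+g=z^2+g^2$. Thus $\gamma_2=1/3$, and $(l+1)\gamma_l=\sum_{s=2}^{l-2}\gamma_s\gamma_{l-s}$ for even $l\geq4$. By induction every $\gamma_l$ is a rational number with odd denominator, and so is every $4^k\Phi(T)$.

If $T$ splits some pair between two quadruples, exchange the two numbers of the first such pair. Since they are consecutive, this preserves the order within the quadruples, and hence preserves $\Phi(T)$. It is an involution without fixed points on these partitions. The other partitions split no pair. There are $(2k-1)!!$ of them, each with $\Phi(T)=\|\psi\|_2^{2k}=12^{-k}$. Consequently
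$$ 4^k\sum_T\Phi(T)\;=\;\frac{(2k-1)!!}{3^k}+2y $$
for a rational $y$ with odd denominator. This number has an odd numerator, so it is not zero. \qed
\end{enumerate}

\section{Limit Distributions in Every Order}\label{limitsect}

So far, each pair of heights was either made equal or averaged out. To study the whole distribution we also keep track of its fluctuation, as in Hoeffding's decomposition~\cite{Hoeffding}.

\subsection*{Proof of Theorem~\ref{limit}}

Rotating a petal diagram shifts the heights cyclically. So we may assume that the last strand is the highest, and set $h_{2n+1}=1$. Write $X_i=(h_{2i-1},h_{2i})$ and $f_n(X_1,\dots,X_n)=v(K(h))$.

\begin{enumerate}
\item \textbf{Decomposition}

Let the operator $A_i$ average over $X_i$ in the unit square, and let $D_i$ average over $X_i$ on its diagonal. Put $P_i=A_i-D_i$ and $Q_i=1-A_i$. Operators with different indices commute. By Lemma~\ref{cancel}, $D_if_n$ is $f_{n-1}$ evaluated on the other pairs. Applying $1=\prod_i(D_i+P_i+Q_i)$ to $f_n$ therefore gives
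$$ f_n\;=\;\sum_{r\ge0}\;\sum_{w\in\{P,Q\}^r}\;\sum_{i_1<\dots<i_r\le n}g_w(X_{i_1},\dots,X_{i_r})\;, $$
where $g_w$ is obtained from $f_r$ by applying the $s$th letter of $w$ to the $s$th pair, for every $s$.

Suppose that $w$ has $p$ letters $P$ and $q$ letters $Q$. The operator $P_i$ kills any function that reads at most one height of pair $i$, and $Q_i$ kills any function that reads neither. By Lemma~\ref{poly},
$$ g_w=0\qquad\text{unless}\qquad 2p+q\leq2m\;. $$

\item \textbf{Scaling}

The bounded function $g_w$ depends only on the pairs in the $Q$ positions, and has mean zero in each of them. Thus terms with different sets of $Q$ indices $j_1<\dots<j_q$ are orthogonal. Given these indices, the number of ways to choose the $P$ indices is a product of binomial coefficients in the gaps. It equals $n^p(\rho_w(j_1/n,\dots,j_q/n)+O(1/n))$ for a polynomial $\rho_w$. For a function $G(t,X)$ of $q$ times and $q$ pairs, define
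$$ U_n(G)\;:=\;n^{-q/2}\sum_{j_1<\dots<j_q\le n}G\left(\tfrac{j_1}{n},\dots,\tfrac{j_q}{n},X_{j_1},\dots,X_{j_q}\right). $$
By orthogonality $U_n(\rho_wg_w)$ is bounded in $L^2$, and $w$ contributes $n^{p+q/2}\left(U_n(\rho_wg_w)+o(1)\right)$ to $f_n$, with the error measured in $L^2$. Hence
$$ \frac{f_n}{n^m}\;=\;\sum_{w:\;2p+q=2m}U_n(\rho_wg_w)\;+\;o(1)\;. $$
This is a finite sum, and its term with $q=0$ is a constant.

\item \textbf{Convergence}

Call $G$ \emph{elementary} if $G=\prod_{s=1}^q\I[t_s\in J_s]\,\varphi_s(X_s)$, where $J_1<\dots<J_q$ are disjoint intervals and each $\varphi_s\in L^2$ has mean zero. Then $U_n(G)$ is the product of the sums $n^{-1/2}\sum_{j/n\in J_s}\varphi_s(X_j)$. By the multivariate central limit theorem, any finite linear combination of such products converges in distribution, even if their $q$ differ.

Each $\rho_wg_w$ can be approximated by linear combinations of elementary functions, in $L^2$ of $\{0\le t_1<\dots<t_q\le1\}\times[0,1]^{2q}$. If $G$ is the error of such an approximation, then by orthogonality $E[U_n(G)^2]$ is a Riemann sum tending to $\|G\|_2^2$. So for every $\varepsilon>0$ there is a sequence $Y_n$ that converges in distribution, with $\limsup\|f_n/n^m-Y_n\|_2<\varepsilon$. It follows that the characteristic functions of $f_n/n^m$ form a Cauchy sequence at each point. The variables $f_n/n^m$ are bounded in $L^2$ and hence tight, so they converge in distribution. \qed
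\end{enumerate}

\end{document}
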